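\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cD}{{\mathcal D}}

\begin{document}

\title{Extensive and persistent entanglement in the out-of-equilibrium dynamics of a spin-3 dipolar lattice system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entanglement that accompanies the relaxation of a macroscopic dipolar magnet has so far been inferred from approximate simulations. Here we prove its presence in the XXZ model realized by $N$ chromium atoms in a three-dimensional lattice, keeping the full dipolar interaction, field gradients and quadratic shifts. For every initial state, the relative entropies of entanglement at two nearby times add up to at least $cN$ minus the entropy of the state, where $c$ is fixed by the Zeeman populations. Unless nearly all atoms occupy the two stretched states, a state of low entropy therefore carries extensive entanglement in every time window of a fixed, $N$-independent length, however late. For pure states this gives a volume law across all but an exponentially small fraction of bipartitions. We also prove that, for generic atomic positions and quadratic shifts, the long-time Renyi entropy of each spin after a quench from a tilted coherent state equals its diagonal entropy up to $\mathcal O(N^{-1/2})$.
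\end{abstract}

\maketitle

Magnetic atoms pinned in optical lattices allow one to follow how a large, isolated quantum magnet approaches equilibrium. Lepoutre {\it et al.}~\cite{Lepoutre} prepared about $10^4$ chromium spins, $S=3$, in a tilted coherent state and saw their Zeeman populations relax to thermal values. They attributed this to the growth of entanglement, because a semiclassical phase-space method \cite{Zhu} reproduces the data and mean-field theory does not. The populations themselves gave only an upper bound on the entanglement, the diagonal entropy. Later experiments measured the collective spin length and two-body correlations \cite{Gabardos,Alaoui22,Alaoui24}, and spin squeezing has been generated with magnetic dipoles \cite{Douglas}. These observations do not quantify the entanglement of the relaxed state.

On the rigorous side, late-time volume laws are known for Hamiltonians with nondegenerate gaps and {\it random} initial product states \cite{Huang}. The strongest result we know of covers generic short-range Hamiltonians and typical high-temperature product states \cite{Lee}. Such theorems do not apply to a prescribed initial state, and they concern times that are not bounded independently of $N$. Here we derive a lower bound that holds for a given dipolar Hamiltonian, for every initial state, pure or mixed, and in every time window of fixed length. Apart from the entropy of the initial state, its only input is the measured populations.

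We consider $N$ frozen spins $S\geq1$, with $d=2S+1$ levels each, governed by ($\hbar=1$)
\begin{align}
\hat H&=\sum_{i<j}V_{ij}\hat h_{ij}+\sum_i\big[B_i\hat S^z_i+Q_i(\hat S_i^z)^2\big],\label{H}\\
\hat h_{ij}&=\hat S^z_i\hat S^z_j-\tfrac12\big(\hat S^x_i\hat S^x_j+\hat S^y_i\hat S^y_j\big).\nonumber
\end{align}
The couplings are $V_{ij}\propto(1-3\cos^2\vartheta_{ij})/r_{ij}^3$, where $\vartheta_{ij}$ is the angle to the field, and $V_{ii}=0$. We introduce two energies $J,v>0$ and a fraction $\delta$ such that:

(i) $|Q_i|\leq J$, and the matrix $V$ has spectral norm $\|V\|\leq J$;

(ii) all but at most $\delta N$ atoms can be grouped into disjoint triples, within which $|V_{ij}|\geq v$ and $|B_i-B_j|\leq J$.

Although $\sum_j|V_{ij}|$ diverges in three dimensions, (i) holds with an $N$-independent $J$ for any set of occupied lattice sites. At unit filling, (ii) holds with three consecutive atoms along a lattice axis, and $\delta$ is a surface term. Holes and a uniform gradient are allowed (see Supplemental Material, which contains all proofs).

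We quantify entanglement by the relative entropy of entanglement \cite{Vedral},
\begin{equation}
E(t)=\min_{\hat\sigma}\cD(\hat\rho(t)\|\hat\sigma),
\end{equation}
where $\cD(\hat\rho\|\hat\sigma)=\tr\,\hat\rho(\ln\hat\rho-\ln\hat\sigma)$ and $\hat\sigma$ runs over all mixtures of products of single-atom states. It vanishes for any mean-field evolution, however inhomogeneous or noisy. For a Schr\"odinger cat state it is only $\ln2$. The von Neumann entropy $\cS=\cS(\hat\rho)$ of the whole sample is conserved. The sample-averaged populations $p_m$ enter through
\begin{equation}
u(t)=1-\frac1{S^2}\sum_m m^2p_m(t),
\end{equation}
which vanishes only if all atoms are in $m=\pm S$. The thermal populations fitted in Ref.~\cite{Lepoutre} for a tilt $\theta=\pi/2$ are $p_m\approx[1-0.069(m^2-4)]/7$, so that $u\approx0.65$.

We first describe where quantum and classical dynamics part. The interaction leaves certain pairs of tilted spins unentangled to first order in time; such pairs are the building blocks of product eigenstates of XXZ models \cite{GZ,Gerken}. For the dipolar anisotropy this cannot happen on all three bonds of a triple, unless the three spins sit at the same pole. Every other product state starts to entangle at once. We show that this local effect survives the non-summable couplings and adds up over the sample. For each $\mu\in(0,1)$ there are positive constants $\kappa=\kappa(S,\mu)$ and $C_0=C_0(S)$ such that, with
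\begin{equation}
c(\tau,u)=\kappa v^2\tau^2(u-\delta-\mu)-C_0(J\tau)^3,
\end{equation}
any two product states $\phi,\phi'$ satisfy
\begin{equation}
|\langle\phi'|e^{-i\hat H\tau}|\phi\rangle|^2\leq e^{-Nc(\tau,u_\phi)}
\label{overlap}
\end{equation}
for all $\tau\geq0$. Here $u_\phi$ is the value of $u$ in $\phi$.

Being unentangled now and being unentangled a moment later are thus incompatible, much as sharp position and sharp momentum are. Our main result is the corresponding uncertainty relation. {\it Under conditions (i) and (ii), for every $N$, every initial state, every $t$ and every $\tau\geq0$,}
\begin{equation}
E(t)+E(t+\tau)\geq N\,c\big(\tau,u(t)\big)-\cS .
\label{main}
\end{equation}
The passage from overlaps to entropies follows the logic of Refs.~\cite{MU,FL}. It differs from the recent principle of Nanda and Wang \cite{Nanda}, which bounds measurement entropies in two bases of unequal bipartite entanglement.

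None of the ingredients of Eq.~(\ref{main}) can be dropped. Two times are needed, since the state may be a product at any one instant. The factor $u$ is needed, since the stretched states are product eigenstates. The entropy is needed, since the maximally mixed state is stationary and separable.

We now turn to the consequences. Suppose that $u\geq\delta+2\mu$ during a time window, and define
\begin{equation}
\tau_0=\frac{\kappa\mu v^2}{2C_0J^3},\qquad e_0=\frac{\kappa\mu v^2\tau_0^2}{4}.
\end{equation}
Both are independent of $N$. For $\tau\leq\tau_0$ we have $c\geq2e_0(\tau/\tau_0)^2$. Averaging Eq.~(\ref{main}) at $\tau=\tau_0$ gives, for any starting time $t_0$,
\begin{equation}
\frac1{2\tau_0}\int_{t_0}^{t_0+2\tau_0}E(t)\,dt\geq Ne_0-\frac{\cS}{2}.
\label{window}
\end{equation}
The entanglement is therefore extensive whenever the entropy per atom is below $2e_0$. The scaling with $N$ is optimal, because $E\leq N\ln d$.

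For a pure state, revivals can only be brief. Within a window of length $\tau_0$, any two times with $E<\varepsilon N$ are closer than $\tau_0\sqrt{\varepsilon/e_0}$. Equation~(\ref{window}) also applies to stationary states, so every eigenstate with $u\geq\delta+2\mu$ has $E\geq Ne_0$.

For pure states these bounds carry over to the usual entanglement entropies. Let $S^{(2)}_i=-\ln\tr\hat\rho_i^2$ be the Renyi entropy of atom $i$, the quantity simulated in Ref.~\cite{Lepoutre}. Its average over atoms and over the window is at least $[e_0/(2+\ln d)]^2$. For large subsystems we prove a general inequality: for any pure state and a uniformly random subset $A$ of the atoms,
\begin{equation}
\mathbb E_A\,\cS(\hat\rho_A)\geq c_d\,N\,(E/N)^5 ,
\label{cut}
\end{equation}
where $c_d>0$ depends only on $d$. It follows that the window average of $\cS(\hat\rho_A)$ is at least $c_de_0^5N/2$ for all but an exponentially small fraction of the $2^N$ subsets.

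To obtain the size of the single-spin entropy, and not only its scaling, we finally consider long times. Let $p^i_m$ be the populations of atom $i$, and let $S_i^D=-\ln\sum_m(p^i_m)^2$ be its diagonal entropy. We denote the infinite-time average by an overline. {\it For integer $S$, any fields $B_i$, almost all atomic positions and shifts $Q_i$, and every pure initial state,}
\begin{align}
\overline{\sum_{m\neq n}|\langle m|\hat\rho_i|n\rangle|^2}&\leq d\,P_{\max},\label{coh}\\
0\leq\overline{S^D_i-S^{(2)}_i}&\leq\ln\big(1+d^2P_{\max}\big).\label{diag}
\end{align}
Here $P_{\max}$ is the largest probability of any value of the total magnetization. The allowed parameters come arbitrarily close to the ideal lattice with a uniform shift. The argument is of the type used in equilibration theory \cite{Reimann,Linden}, and we prove the spectral condition that it needs.

For a tilted coherent state the magnetization is binomial, so $P_{\max}=\mathcal O(N^{-1/2})$. At $\theta=\pi/2$, $P_{\max}\leq(\pi SN)^{-1/2}$. With $S=3$ and $N=10^4$, the right side of Eq.~(\ref{diag}) is below $0.22$ bits. An atom that keeps the thermal populations quoted above, whose diagonal entropy is $2.73$ bits, thus has a mean entanglement entropy of at least $2.5$ bits, out of a possible $2.81$.

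In a uniform field $B_i$ and at $\theta=\pi/2$, one need not assume that all atoms have the same populations. The sample-averaged $p_0$ alone gives
\begin{equation}
\frac1N\sum_i\overline{S^{(2)}_i}\geq-\ln\Big(\frac{1+\overline{p_0}}2+d\,P_{\max}\Big),
\label{flip}
\end{equation}
which is $0.70$ bits for $\overline{p_0}=0.18$.

In summary, extensive entanglement is a necessary feature of the dynamics generated by Eq.~(\ref{H}) at low entropy, and Zeeman populations bound it from below. The results have limits. We have not evaluated $e_0$, and our estimates would make it very small, so Eq.~(\ref{window}) is not yet a practical certificate for an experiment with atom loss. Equations~(\ref{coh})--(\ref{flip}) are quantitative but come with no time scale. We do not prove that the populations become thermal, nor a volume law for contiguous regions. Since any improvement of Eq.~(\ref{overlap}) that is linear in $u_\phi$ in the exponent carries over to Eq.~(\ref{main}), overlap bounds at longer $\tau$ are a natural route to larger constants.

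\section{Supplemental Material}

\subsection{Properties of the dipolar lattice}

The boundedness of $V$ is a discrete form of a classical fact about singular integrals \cite{CZ}. In units of the lattice spacing, use a smooth radial partition of unity to write $V(\bm r)=\sum_{n\geq0}V_n(\bm r)$, with $V_n$ supported at $r\sim2^n$. Then $|V_n|\lesssim2^{-3n}$ and $|\nabla V_n|\lesssim2^{-4n}$.

The integral of $V_n$ vanishes because its angular average does. Comparing the lattice sum with the integral gives $|\tilde V_n(0)|\lesssim2^{-n}$ for the lattice Fourier transform. Hence $|\tilde V_n(\bm k)|\lesssim2^{-n}+2^nk$. Summation by parts gives $|\tilde V_n(\bm k)|\lesssim1/(2^nk)$ in the Brillouin zone. Using the first bound for $2^nk\leq1$ and the second otherwise, $\sum_n|\tilde V_n(\bm k)|$ is bounded uniformly in $\bm k$. Convolution with $V$ is therefore a bounded operator, and the coupling matrix of any sample is a principal submatrix of it.

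For condition (ii), choose a lattice axis with nearest-neighbor coupling $V_1\neq0$. Cut the lines along it into segments of $\ell$ sites, and group the atoms of each segment in threes. At most two atoms per segment are left over, and $v\geq|V_1|/\ell^3$. If the atoms fill a fraction $f$ of a box of such segments, then $\delta\leq2/(f\ell)$, which is small for a large fixed $\ell$. A uniform gradient only requires $J$ to exceed the Zeeman shift across one segment.

From now on we set $J=1$. The letter $C$ denotes constants that depend only on $S$. We write $\hat h_{ij}=\sum_aD_a\hat S^a_i\hat S^a_j$, with $D={\rm diag}(-\frac12,-\frac12,1)$.

\subsection{Entangling amplitudes in a triple}

For two single-atom states define
\begin{equation}
w_{ij}=\Big\|\sum_aD_a\,\delta\hat S^a|\phi_i\rangle\otimes\delta\hat S^a|\phi_j\rangle\Big\|,
\end{equation}
where $\delta\hat S^a=\hat S^a-\langle\hat S^a\rangle$. This is the norm of the component of $\hat h_{ij}|\phi_i\phi_j\rangle$ in $\phi_i^\perp\otimes\phi_j^\perp$, so $w_{ij}\leq2S^2$. We claim that $w_{12}=w_{13}=w_{23}=0$ only if all three atoms are in $m=S$, or all in $m=-S$.

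Let $R_i\subset\mathbb C^3$ be the subspace of vectors $\langle\xi|\hat{\bm S}|\phi_i\rangle$ with $\xi\perp\phi_i$. We use the bilinear dot product. Then $w_{ij}=0$ means that $R_i$ is orthogonal to $DR_j$. Moreover, $\bm f$ is orthogonal to $R_i$ exactly when $\phi_i$ is an eigenvector of $\bm f\cdot\hat{\bm S}$. By irreducibility, $R_i\neq\{0\}$.

If $\dim R_i=1$, these operators $\bm f\cdot\hat{\bm S}$ form a two-dimensional subalgebra of $\mathfrak{sl}_2(\mathbb C)$. Such a subalgebra is a rotation of ${\rm span}(\hat S^z,\hat S^+)$, so $\phi_i$ is a coherent state. For $|\phi\rangle\propto e^{z\hat S^-}|m=S\rangle$, the space $R$ is spanned by
\begin{equation}
\bm e(z)=\big(1-z^2,\ i(1+z^2),\ -2z\big),
\end{equation}
with $z=\infty$ understood projectively. One finds
\begin{equation}
\bm e(z)\cdot D\bm e(z')=z^2+z'^2+4zz'.
\end{equation}
Two coherent states thus have $w=0$ only if they are at the same pole, or if $z'/z=-2\pm\sqrt3<0$.

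If all three $R_i$ are one-dimensional, the claim follows, because three negative ratios cannot have product one. Suppose instead that $\dim R_1\geq2$. Then $R_2$ and $R_3$ both equal the line orthogonal to $DR_1$. Atoms 2 and 3 are in the same coherent state, and $w_{23}=0$ makes it a pole. Now $w_{12}=0$ makes $\phi_1$ an eigenvector of $\hat S^+$ or $\hat S^-$. It is then a pole, which contradicts $\dim R_1\geq2$.

Let $u_i=1-\langle(\hat S_i^z)^2\rangle/S^2\in[0,1]$. On the compact set $u_1+u_2+u_3\geq3\mu$, the continuous function $\max w_{ij}^2$ has a positive minimum. Hence there is $\kappa(S,\mu)\in(0,1]$ such that every triple satisfies
\begin{equation}
\max(w_{12}^2,w_{13}^2,w_{23}^2)\geq\kappa\sum_{i=1}^3(u_i-\mu).
\label{triple}
\end{equation}

\subsection{Short time analysis of a pair}

We take $C_0\geq2S^2$. Since $v\leq1$, Eq.~(\ref{overlap}) is then trivial for $\tau>1/(2S^2)$, so we assume $2S^2\tau\leq1$.

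Fix the product state $\phi$. In each triple, select the pair with the largest $w_{ij}$. These pairs and all the remaining single atoms form cells, labelled $b$. Let $V'$ be $V$ with the couplings inside cells removed. The removed part consists of diagonal blocks of $V$, so $\|V'\|\leq2$.

Let $\chi_b(t)$ solve the cluster mean-field equations with $\chi_b(0)=\phi_b$. Each cell evolves under the terms of $\hat H$ internal to it, plus $\sum_{i\in b}\bm f_i(t)\cdot\hat{\bm S}_i$, where
\begin{equation}
f_i^a=D_a\sum_jV'_{ij}s_j^a,\qquad s_j^a(t)=\langle\hat S^a_j\rangle_{\chi(t)} .
\end{equation}
Individual fields may be large, but $\sum_i|\bm f_i|^2\leq4S^2N$. In particular $\sum_i|\bm f_i|\leq2SN$.

Consider a pair $b=\{i,j\}$ and pass to the frame rotating at the frequency $B_i$, which leaves $\hat h_{ij}$ unchanged. Up to a constant, the generator is the sum of
\begin{equation}
\hat Z=V_{ij}\sum_aD_a\,\delta\hat S_i^a\,\delta\hat S^a_j
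\end{equation}
and single-atom terms. Here $\delta\hat S$ refers to $\phi$. By (i) and (ii), the single-atom terms have norm at most $C(1+|\bm f_i|+|\bm f_j|)$.

We remove them by passing to their interaction picture, which changes $\hat Z$ by at most $C\int_0^\tau(1+|\bm f_i|+|\bm f_j|)dt$ in norm. By the Dyson expansion, $\chi_b(\tau)$ equals $(1-i\tau\hat Z)\phi_b$, up to single-atom unitaries and an error of norm at most
\begin{equation}
\eta_b=C\tau\int_0^\tau(1+|\bm f_i|+|\bm f_j|)\,dt .
\end{equation}
These errors obey $\sum_b\eta_b\leq C\tau^2N$.

The vector $\tau\hat Z\phi_b$ lies in $\phi_i^\perp\otimes\phi_j^\perp$ and has norm $a_b=\tau|V_{ij}|w_{ij}\leq1$. The Schmidt decomposition then shows that $(1-i\tau\hat Z)\phi_b$ is at distance $a_b$ from the set of unnormalized product vectors. The angle $\alpha_b$ between $\chi_b(\tau)$ and any product state of the pair therefore satisfies
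\begin{equation}
\sin\alpha_b\geq\varepsilon_b\equiv\max(0,a_b-\eta_b).
\label{angle}
\end{equation}
For single-atom cells we set $\varepsilon_b=0$.

We have $\varepsilon_b^2\geq a_b^2-2a_b\eta_b$ and $a_b\leq2S^2\tau$. We sum over the pairs and use Eq.~(\ref{triple}). The atoms outside triples contribute at most $\delta N$ to $\sum_iu_i=Nu_\phi$, so
\begin{equation}
\sum_b\varepsilon_b^2\geq N\kappa v^2\tau^2(u_\phi-\delta-\mu)-C\tau^3N .
\label{sumeps}
\end{equation}

\subsection{Effect of the remaining couplings}

Let $|\psi(t)\rangle=e^{-i\hat Ht}|\phi\rangle$. Let $\hat g_b$ be Hermitian operators on the cells with $\|\hat g_b\|\leq2S^2\tau$, and let $\hat G=\sum_b\hat g_b$. We show that
\begin{equation}
\ln\langle e^{\hat G}\rangle_{\psi(\tau)}\leq\sum_b\ln\langle e^{\hat g_b}\rangle_{\chi_b(\tau)}+C\tau^3N .
\label{mgf}
\end{equation}
The proof counts excitations out of the mean-field state, as in Ref.~\cite{Pickl}, but with an exponential weight.

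We work in the interaction picture of the cluster mean-field evolution, in which each $\chi_b$ stays equal to $\phi_b$. The state $\tilde\psi(t)$ evolves, up to a phase, under
\begin{equation}
\tilde H(t)=\frac12\sum_{i,j,a}V'_{ij}D_a\hat X^a_i\hat X^a_j .
\end{equation}
Here $\hat X^a_i(t)$ is the transform of $\hat S^a_i-s^a_i(t)$. It acts on the cell containing $i$, has norm at most $2S$, and has zero mean in $\phi_b$. Let $\tilde g_b$ be the transform of $\hat g_b$ at the final time $\tau$. Define $\hat q_b=1-|\phi_b\rangle\langle\phi_b|$, $\hat K=\sum_b\hat q_b$, and
\begin{equation}
\hat W(t)=\prod_be^{(\tau-t)\hat q_b/2}e^{\tilde g_b/2},\qquad \Phi(t)=\hat W(t)\tilde\psi(t).
\end{equation}

At $t=\tau$ we have $\|\Phi\|^2=\langle e^{\hat G}\rangle_{\psi(\tau)}$. At $t=0$, $\|\Phi\|^2$ is a product over cells of
\begin{equation}
\langle e^{\hat g_b}\rangle_{\chi_b(\tau)}+(e^\tau-1)\|\hat q_be^{\tilde g_b/2}\phi_b\|^2 .
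\end{equation}
The first term is at least $1/e$. The second is at most $C\tau^3$, because $\hat q_b\phi_b=0$. It remains to bound the growth of the norm,
\begin{equation}
\frac d{dt}\ln\|\Phi\|^2=-\langle\hat K\rangle+2\,{\rm Im}\langle\hat W\tilde H\hat W^{-1}\rangle ,
\label{growth}
\end{equation}
where averages refer to $\Phi/\|\Phi\|$.

Write $\hat W\hat X^a_i\hat W^{-1}=\hat X^a_i+\hat Y^a_i$. The operator $\hat Y_i^a$ acts on the same cell as $\hat X_i^a$, and $\|\hat Y^a_i\|\leq C\tau$. Since $V'$ couples only different cells,
\begin{equation}
\hat W\tilde H\hat W^{-1}=\tilde H+\sum_{i,j,a}V'_{ij}D_a\big(\hat X^a_i\hat Y^a_j+\tfrac12\hat Y^a_i\hat Y^a_j\big).
\end{equation}
The Hermitian term $\tilde H$ drops out of Eq.~(\ref{growth}). For the others we use, for arbitrary operators $\hat A_i$ and $\hat A'_j$,
\begin{equation}
\Big|\sum_{i,j}V'_{ij}\langle\hat A_i\hat A'_j\rangle\Big|^2\leq\|V'\|^2\sum_i\langle\hat A_i\hat A_i^\dagger\rangle\sum_j\langle\hat A_j'^\dagger\hat A'_j\rangle .
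\label{bil}
\end{equation}
This bounds the $\hat Y\hat Y$ term by $C\tau^2N$.

For the $\hat X\hat Y$ term, the vanishing mean gives $\hat X=\hat q\hat X+(1-\hat q)\hat X\hat q$. We keep the first piece to the left of $\hat Y_j$ and commute the second to its right. In both cases a projector $\hat q$ acts directly on $\Phi$, and Eq.~(\ref{bil}) gives the bound $C\tau\sqrt{N\langle\hat K\rangle}$. Altogether,
\begin{equation}
\frac d{dt}\ln\|\Phi\|^2\leq-\langle\hat K\rangle+C\tau\sqrt{N\langle\hat K\rangle}+C\tau^2N .
\end{equation}
Maximizing over $\langle\hat K\rangle$ bounds the right side by a constant times $\tau^2N$. Integration over $[0,\tau]$ proves Eq.~(\ref{mgf}).

\subsection{Overlap with product states}

Fix a second product state $\phi'$, and let $\alpha_b$ be the angle between $\phi'_b$ and $\chi_b=\chi_b(\tau)$. Choose $\hat g_b=0$ if $\varepsilon_b=0$, and otherwise
\begin{equation}
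\hat g_b=\frac{\varepsilon_b}{\sin\alpha_b}\big(|\phi'_b\rangle\langle\phi'_b|-|\chi_b\rangle\langle\chi_b|\big).
\end{equation}
This operator has norm $\varepsilon_b\leq2S^2\tau$. Its mean is $\varepsilon_b\sin\alpha_b$ in $\phi'_b$ and $-\varepsilon_b\sin\alpha_b$ in $\chi_b$.

Hoeffding's lemma states that $\ln\langle e^{\hat g}\rangle\leq\langle\hat g\rangle+\|\hat g\|^2/2$. With Eq.~(\ref{angle}), both $\ln\langle e^{-\hat g_b}\rangle_{\phi'_b}$ and $\ln\langle e^{\hat g_b}\rangle_{\chi_b}$ are therefore at most $-\varepsilon_b^2/2$. The Cauchy--Schwarz inequality and Eq.~(\ref{mgf}) give
\begin{align}
|\langle\phi'|\psi(\tau)\rangle|^2&\leq\langle e^{-\hat G}\rangle_{\phi'}\langle e^{\hat G}\rangle_{\psi(\tau)}\nonumber\\
&\leq\exp\Big(-\sum_b\varepsilon_b^2+C\tau^3N\Big).
\end{align}
Inserting Eq.~(\ref{sumeps}) proves Eq.~(\ref{overlap}).

\subsection{Derivation of the uncertainty relation}

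Let $\hat U=e^{-i\hat H\tau}$, $\hat u=\sum_i[1-(\hat S^z_i)^2/S^2]$, $\gamma=\kappa v^2\tau^2$ and $\Lambda=N[\gamma(\delta+\mu)+C_0\tau^3]$. Equation~(\ref{overlap}) reads
\begin{equation}
|\langle\phi'|\hat U|\phi\rangle|^2\leq e^{\Lambda-\gamma\langle\hat u\rangle_\phi}.
\label{ov2}
\end{equation}

Take two separable states $\hat\sigma,\hat\sigma'$ of full rank, and put $\hat\rho=\hat\rho(t)$ and $\hat\sigma''=\hat U^\dagger\hat\sigma'\hat U$. With $\hat L=\ln\hat\sigma''+\gamma\hat u+\ln\hat\sigma$, the Gibbs variational principle gives
\begin{multline}
\cD(\hat\rho\|\hat\sigma)+\cD(\hat U\hat\rho\hat U^\dagger\|\hat\sigma')+\cS-\gamma Nu(t)\\
=\tr\,\hat\rho(\ln\hat\rho-\hat L)\geq-\ln\tr\,e^{\hat L}.
\label{gibbs}
\end{multline}

We use Lieb's triple matrix inequality \cite{Lieb} in the form of Ref.~\cite{SBT}. For Hermitian $A_1,A_2,A_3$,
\begin{equation}
\tr\,e^{A_1+A_2+A_3}\leq\int ds\,\beta(s)\,\tr\big[e^{A_1}T_se^{A_3}T_s^\dagger\big],
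\end{equation}
where $T_s=e^{(1+is)A_2/2}$ and $\beta(s)=\frac\pi2(1+\cosh\pi s)^{-1}$ is a probability density on $\mathbb R$. Take $A_1=\ln\hat\sigma''$, $A_2=\gamma\hat u$ and $A_3=\ln\hat\sigma$. By separability, the trace on the right is an average of numbers $|\langle\phi'|\hat UT_s|\phi\rangle|^2$ with $\phi,\phi'$ product states.

Since $T_s$ is a product of single-atom operators, $T_s\phi=\lambda\tilde\phi$ with $\lambda>0$ and $\tilde\phi$ a normalized product state. Jensen's inequality gives
\begin{equation}
1=\lambda^2\langle e^{-\gamma\hat u}\rangle_{\tilde\phi}\geq\lambda^2e^{-\gamma\langle\hat u\rangle_{\tilde\phi}} .
\end{equation}
By Eq.~(\ref{ov2}) applied to $\tilde\phi$, each number in the average is at most $e^\Lambda$. Hence $\tr\,e^{\hat L}\leq e^\Lambda$.

Mixing a separable state with a weight $x$ of the maximally mixed state raises $\cD$ by at most $-\ln(1-x)$. The restriction to full rank therefore does not change the infimum. Minimizing Eq.~(\ref{gibbs}) over $\hat\sigma$ and $\hat\sigma'$ proves Eq.~(\ref{main}).

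In some regimes the condition on $u$ follows from conservation laws, and no measurement is needed. For uniform $B_i$ and $Q_i=Q$, the dipolar energy has modulus at most $\|V\|NS(S+1)/2$, so
\begin{equation}
|u(t)-u(0)|\leq\frac{(S+1)\|V\|}{S|Q|}.
\end{equation}
A coherent state has $u(0)=[1-1/(2S)]\sin^2\theta$. If $u(0)>\delta$ and $|Q|$ is large enough, Eq.~(\ref{window}) thus holds at all times for a suitable $\mu$.

\subsection{Entropies of single atoms and of random subsets}

For a pure state, the choice $\hat\sigma=\bigotimes_i\hat\rho_i$ gives $E\leq\sum_i\cS(\hat\rho_i)$. Let $1-x$ be the largest eigenvalue of $\hat\rho_i$, so that $x\leq S_i^{(2)}$. The binary entropy obeys $h(x)\leq2\sqrt x$, and hence
\begin{equation}
\cS(\hat\rho_i)\leq h(x)+x\ln d\leq(2+\ln d)\sqrt{S_i^{(2)}}.
\end{equation}
Equation~(\ref{window}) and Jensen's inequality give the bound on the Renyi entropy quoted in the main text.

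To prove Eq.~(\ref{cut}) we condition on measurements of random atoms, an idea borrowed from Ref.~\cite{BH}. Fix an informationally complete single-atom measurement with $d^2$ rank-one elements $|k_y\rangle\langle k_y|$. Give the atoms independent labels $x_i$, uniform in $[0,1]$, and let $A=\{i:x_i>1/2\}$. Let $\zeta_i(p)$ be the mean entropy of atom $i$ in the pure state left after measuring all other atoms with $x_j<p$. The mean is over labels and outcomes. Set $\zeta=N^{-1}\sum_i\zeta_i$ and $e=E/N\leq\ln d$.

We first bound $\zeta$ from below. On the atoms with $x_j<p$, apply the local isometry $\sum_y|y\rangle\langle k_y|$, which does not change $E$. The state becomes $\sum_{\bm y}\sqrt{P_{\bm y}}|\bm y\rangle|\psi_{\bm y}\rangle$. Its relative entropy to the separable state $\sum_{\bm y}P_{\bm y}|\bm y\rangle\langle\bm y|\otimes\bigotimes_i\hat\rho_{i|\bm y}$ is the Shannon entropy of $P$ plus $\sum_{\bm y}P_{\bm y}\sum_i\cS(\hat\rho_{i|\bm y})$. Averaging over labels gives
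\begin{equation}
e\leq2p\ln d+\zeta(p).
\label{zeta}
\end{equation}

Next, measure all atoms outside $A$ in order of increasing label. The Holevo bound and the chain rule for the mutual information $I$ give
\begin{equation}
\cS(\hat\rho_A)\geq\sum_{i\notin A}I(y_i:A\,|\,\text{earlier outcomes}).
\label{chain}
\end{equation}
Condition on $x_i=p\leq1/2$, on the set of earlier atoms, and on their outcomes. Each later atom is then in $A$ independently, with probability $1/[2(1-p)]\geq1/2$. Let $A'$ contain the other later atoms. The conditional state is pure, so
\begin{equation}
I(i:A)+I(i:A')=2\cS(\hat\rho_i)
\end{equation}
in that state. Mutual information increases with the set, and $A$ stochastically dominates $A'$. The mean of $I(i:A)$ given $x_i=p$ is therefore at least $\zeta_i(p)$.

It remains to compare $I(y_i:A)$ with $I(i:A)$. Let $\Delta=\frac12\|\hat\rho_{iA}-\hat\rho_i\otimes\hat\rho_A\|_1$. By informational completeness, there are fixed single-atom operators $\hat F_y$ such that every operator on $iA$ can be written $\hat O=\sum_y\hat F_y\otimes\langle k_y|\hat O|k_y\rangle$. The measurement thus reduces $\Delta$ by at most a constant factor, and Pinsker's inequality gives $I(y_i:A)\geq\Delta^2/C$. The continuity bound for conditional entropy \cite{Winter} gives
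\begin{equation}
I(i:A)\leq2\Delta\ln d+(1+\Delta)\,h\Big(\frac{\Delta}{1+\Delta}\Big)\leq C\sqrt\Delta .
\end{equation}
Hence $I(y_i:A)\geq I(i:A)^4/C$.

Averaging Eq.~(\ref{chain}), and using Jensen's inequality and Eq.~(\ref{zeta}), we obtain
\begin{equation}
\mathbb E_A\,\cS(\hat\rho_A)\geq\frac NC\int_0^{1/2}\zeta(p)^4dp\geq\frac{Ne^5}{10\,C\ln d}.
\end{equation}
This is Eq.~(\ref{cut}).

By Eq.~(\ref{window}) and convexity, the window average of $\cS(\hat\rho_A)$ has mean at least $c_de_0^5N$. It changes by at most $\ln d$ when one atom changes side. By McDiarmid's inequality, it falls below $c_de_0^5N/2$ with probability at most $\exp[-c_d^2e_0^{10}N/(2\ln^2d)]$.

\subsection{Long-time dynamics and diagonal entropy}

We first establish the required property of the spectrum, using an analyticity argument as in Refs.~\cite{Huang,Lee}. Let $\Omega_1,\dots,\Omega_4$ be eigenvalues of $\hat H$ in the sectors of total magnetization $M+q$, $M$, $M'+q$ and $M'$, with $q\neq0$ and $M\neq M'$. We claim that for almost all positions and shifts, every such quadruple satisfies
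\begin{equation}
\Omega_1-\Omega_2-\Omega_3+\Omega_4\neq0 .
\label{nores}
\end{equation}

The product of all these combinations is symmetric in the eigenvalues of each sector. It is therefore a polynomial in the matrix elements of $\hat H$. It is real analytic on the connected set of distinct positions and arbitrary $Q_i$, so it suffices to find one point where it is nonzero.

Take $Q_i=g\,\nu_i$, with rationally independent $\nu_i$ and $g\to\infty$. Zeeman configurations with equal $\sum_i\nu_im_i^2$ have the same $|m_i|$ on every atom. For integer $S$, an exchange process always changes $|m_i|$, so it does not connect such configurations. Degenerate perturbation theory then labels the eigenvalues by configurations, with
\begin{equation}
\Omega=g\sum_i\nu_im_i^2+\sum_{i<j}V_{ij}m_im_j+\sum_iB_im_i+\mathcal O(1/g).
\end{equation}

Let $\Gamma_{ij}$ and $n_i$ be the alternating sums of $m_im_j$ and $m_i$ over four configurations, with the signs of Eq.~(\ref{nores}). Then $\sum_{i,j}\Gamma_{ij}=2q(M-M')\neq0$, so some $\Gamma_{ij}$ is nonzero. If a diagonal element is nonzero, the left side of Eq.~(\ref{nores}) grows with $g$. Otherwise it tends to $\sum_{i<j}V_{ij}\Gamma_{ij}+\sum_iB_in_i$. This is a nonconstant analytic function of the positions, since each $V_{ij}$ can be made to diverge alone. Choosing positions outside the zero sets of these finitely many functions, and then $g$ large, proves the claim.

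Now fix an atom $i$ and levels $m\neq n$. Expand $|\psi(t)\rangle=\sum_{m,L}|m\rangle|\psi_{m,L}(t)\rangle$, where $L$ is the magnetization of the other atoms. Then
\begin{equation}
\langle m|\hat\rho_i|n\rangle=\sum_L\langle\psi_{n,L}|\psi_{m,L}\rangle .
\end{equation}
The term $L$ oscillates at Bohr frequencies between the sectors $L+m$ and $L+n$. By Eq.~(\ref{nores}), different terms have no frequency in common, so cross terms vanish in the time average.

Let $\pi_L(t)=\sum_m\|\psi_{m,L}\|^2$. The Cauchy--Schwarz inequality gives
\begin{equation}
\overline{\sum_{m\neq n}|\langle m|\hat\rho_i|n\rangle|^2}\leq\overline{\sum_L\pi_L^2}\leq\overline{\max_L\pi_L}.
\end{equation}
Each $\|\psi_{m,L}\|^2$ is at most the conserved probability of total magnetization $L+m$. Hence $\pi_L\leq dP_{\max}$, which proves Eq.~(\ref{coh}). Equation~(\ref{diag}) follows from $\sum_m(p^i_m)^2\geq1/d$ and the concavity of the logarithm.

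Finally, let $B_i$ be uniform and $\theta=\pi/2$. In the rotating frame, a $\pi$ rotation about the initial spin direction leaves both $\hat H$ and the initial state invariant. Thus $p^i_m=p^i_{-m}$ at all times, and
\begin{equation}
\sum_m(p^i_m)^2\leq(p^i_0)^2+\tfrac12(1-p^i_0)^2\leq\tfrac12(1+p^i_0).
\end{equation}
Adding Eq.~(\ref{coh}), averaging over atoms and time, and applying Jensen's inequality proves Eq.~(\ref{flip}).

\end{document}
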